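\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Independent digit blocks and the Salem property of well-approximable $p$-adic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fraser and Hambrook that the $\tau$-well-approximable $p$-adic numbers form a Salem set, including its Fourier decay, upper regularity and restriction estimates and its extension to matrices. The measure is the law of a $p$-adic integer whose digits come in independent blocks, each copied from a random fraction. Independence reduces the estimates to estimates for one fraction. The proof also saves almost a full logarithm in the decay and regularity bounds.
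\end{abstract}

\section{Introduction}

\subsection{Basic Notation}

Fix a prime $p$. For real or $p$-adic vectors and matrices, $|\cdot|$ and $|\cdot|_p$ denote the largest absolute value of an entry. The closed $p$-adic ball with center $x$ and radius $\rho$ is $B(x,\rho)$. We write $U\lesssim V$ if $U\le CV$ with $C$ depending only on $p$; further dependence is shown by subscripts. We put
\[
L(t)=\max\{1,\ln(1+t)\}.
\]

\subsection{Salem Sets and Fourier Dimension: The Real Setting}

The Fourier dimension $\dim_F A$ of a Borel set $A\subseteq\RR^d$ is the supremum of the $\beta\in[0,d]$ for which $|\xi|^{\beta/2}|\widehat\mu(\xi)|$ is bounded for some probability measure $\mu$ with compact support in $A$. It never exceeds the Hausdorff dimension $\dim_H A$, and $A$ is a Salem set when the two agree.

Salem \cite{salem} obtained such sets of fractional dimension by a random construction. Kaufman \cite{kaufman} found explicit ones, namely the sets of well-approximable numbers. His measure is a limit of products of functions concentrated near rationals, and this has become the standard method for Diophantine sets; see \cite{bluhm,hambrook,HLW}. Fraser and Nguyen \cite{FN} improved Kaufman's decay rate by a logarithm. Recently Lai, Shi and Xie \cite{LSX} gave deterministic Salem sets of another kind, using infinite convolutions and the Weil bound.

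\subsection{Salem Sets and Fourier Dimension: The $p$-adic Setting}

The same definitions apply in $\QQ_p^d$, and $\dim_F\le\dim_H$ still holds \cite{pa-thesis,LL}. Papadimitropoulos \cite{pa-local} constructed random Salem sets in $\QQ_p$. The explicit examples are the sets
\[
W(\tau)=\{x\in\ZZ_p: |xq-r|_p\le\max(|q|,|r|)^{-\tau}\text{ for infinitely many }(q,r)\in\ZZ^2\}.
\]
Melni\v{c}uk \cite{melnicuk} showed that $\dim_H W(\tau)=2/\tau$ for $\tau>2$; we use only the upper bound. The main theorem of \cite{FH} is the following.

\begin{thm}[Fraser--Hambrook]\label{salem}
Let $\tau>2$. Then $\dim_F W(\tau)=\dim_H W(\tau)=2/\tau$, and some Borel probability measure $\mu$ with compact support in $W(\tau)$ satisfies
\begin{equation}\label{decay}
|\widehat\mu(\xi)|\lesssim|\xi|_p^{-1/\tau}L(|\xi|_p)^2\qquad\forall\,\xi\in\QQ_p\setminus\{0\}.
\end{equation}
\end{thm}

In \cite{FH} the bounds are written with $\ln(1+t)$, which equals $L(t)$ for $t\ge2$. Some truncation at small $t$ is necessary, because $\widehat\mu=1$ on $\ZZ_p$.

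\subsection{Upper Regularity and Fourier Restriction}

As in \cite{FH}, restriction estimates will come from the theorem of Mockenhaupt \cite{mock} and Mitsis \cite{mitsis}, in the $p$-adic form proved in \cite{pa-thesis,pa-local}.

\begin{thm}[Mockenhaupt--Mitsis--Papadimitropoulos]\label{MM}
Let $0<\alpha,\beta<1$ and $K>0$. Suppose a Borel probability measure $\mu$ on $\ZZ_p$ satisfies $\mu(B(x,\rho))\le K\rho^{\alpha}$ for all balls and $|\widehat\mu(\xi)|\le K|\xi|_p^{-\beta/2}$ for all $\xi\ne0$. If $1\le s<1+\beta/(4-4\alpha+\beta)$, then $\|\widehat f\|_{L^2(\mu)}\lesssim_{\alpha,\beta,s,K}\|f\|_s$ for all $f\in L^1(\QQ_p)\cap L^s(\QQ_p)$.
\end{thm}

The second result of \cite{FH} strengthens Theorem \ref{salem}.

\begin{thm}[Fraser--Hambrook]\label{regular}
The measure in Theorem \ref{salem} can be chosen so that also
\begin{equation}\label{frostman}
\mu(B(x,\rho))\lesssim\rho^{2/\tau}L(1/\rho)^2\qquad\forall\,x\in\QQ_p,\ \rho>0,
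\end{equation}
and, for $1\le s<1+1/(2\tau-3)$,
\begin{equation}\label{restriction}
\|\widehat f\|_{L^2(\mu)}\lesssim_{s,\tau}\|f\|_s\qquad\forall\,f\in L^1(\QQ_p)\cap L^s(\QQ_p).
\end{equation}
\end{thm}

\subsection{Multiple Dimensions}

Regard the points of $\QQ_p^{mn}$ as $m\times n$ matrices, and let
\[
W(m,n,\tau)=\{x\in\ZZ_p^{mn}: |xq-r|_p\le\max(|q|,|r|)^{-\tau}\text{ for infinitely many }(q,r)\in\ZZ^n\times\ZZ^m\}.
\]
The third result of \cite{FH} is the counterpart of a theorem of Hambrook \cite{hambrook} on real matrices.

\begin{thm}[Fraser--Hambrook]\label{matrix}
Let $\tau>(m+n)/m$. Some Borel probability measure $\mu$ with compact support in $W(m,n,\tau)$ satisfies
\[
|\widehat\mu(\xi)|\lesssim|\xi|_p^{-n/\tau}L(|\xi|_p)^{n+1}\qquad\forall\,\xi\in\QQ_p^{mn}\setminus\{0\}.
\]
\end{thm}

We prove all three theorems of Fraser and Hambrook. Moreover, $L^2$ may be replaced by any non-decreasing function $h\ge1$ with $h(t)/\ln t\to\infty$, and $L^{n+1}$ by any such function with $h(t)/\ln^nt\to\infty$.

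\subsection{Structure of the Paper}

Section \ref{prelim} lists the facts about $\QQ_p$ that we use. Section \ref{scalar} proves Theorems \ref{salem} and \ref{regular}, and Section \ref{matrices} proves Theorem \ref{matrix}.

\subsection{Remarks on the Proofs}

The proof in \cite{FH} follows Kaufman. It multiplies densities from different scales, controls the resulting convolutions of Fourier coefficients by induction, and extracts a weak limit. Upper regularity then needs a separate count of balls through all later generations.

Our starting point is that changing finitely many digits of a fraction $r/q$ does not change its denominator: if $A$ and $T$ are integers, then $A+Tr/q=(Aq+Tr)/q$. So we may append a long stretch of the digits of $r/q$ to any string already written, and the result is well approximable at that scale. Different scales can therefore be chosen \emph{independently}. The measure is written down directly, each Fourier coefficient is bounded using one block, and the mass of a ball is a product of probabilities.

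A second change is to take the numerator to be a sum of two uniform variables. The Dirichlet kernel of \cite{FH} becomes the Fej\'er kernel, which removes a dyadic decomposition and saves a logarithm. This saving is what gives the stated powers of $L$. The arXiv version of \cite{FH} first obtains \eqref{decay} with an extra slowly growing factor, and removes it by a second weak limit (Section 3.1 there). Since $W(\tau)$ is not closed, that step does not by itself keep the support inside $W(\tau)$. We need no such step.

Several ingredients are not new. Prime denominators and the count of large prime divisors are Kaufman's. The arithmetic in our three lemmas is adapted from \cite{FH}: the separation of fractions, the passage to integers in one residue class (credited there to an idea of Cilleruelo and Garaev \cite{CG}), and the fact that one denominator determines the others in the matrix case. Infinite convolutions were used for Salem sets in \cite{salem,pa-local,LSX}. Concatenating stretches of the expansions of rationals is a familiar way to build Liouville numbers; see, for example, \cite{NV}. What we add is the use of independent blocks of this kind in place of Kaufman's product.

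\section{The Field $\QQ_p$ of $p$-adic Numbers}\label{prelim}

\subsection{Congruences}

A \emph{power of $p$} means one of $1,p,p^2,\dots$. For such a number $P$ we have $|P|_p=1/P$, and $x\equiv y\pmod P$ means $|x-y|_p\le1/P$. Each $x\in\ZZ_p$ is congruent to exactly one integer in $[0,P)$, its \emph{residue} modulo $P$. Integers prime to $p$ are units of $\ZZ_p$. Congruences and residues of matrices are taken entrywise.

\subsection{Fourier Analysis on $\QQ_p^d$}

Let $\chi$ be the standard additive character of $\QQ_p$ (see \cite{taibleson}). Its kernel is $\ZZ_p$, and $\chi(b/P)=e^{2\pi ib/P}$ for $b\in\ZZ$ and $P$ a power of $p$. Fourier transforms are taken with the kernel $\chi(\xi\cdot x)$. Thus, if $\mu$ is the law of a random vector $X$, then $\widehat\mu(\xi)=\EE\,\chi(\xi\cdot X)$. Note that
\begin{equation}\label{local}
\chi(\xi\cdot x)=\chi(\xi\cdot y)\qquad\text{if }|\xi|_p\le P\text{ and }x\equiv y\pmod P.
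\end{equation}

\section{Proof of Theorems \ref{salem} and \ref{regular}}\label{scalar}

\subsection{Reduction}

We prove the following stronger statement.

\begin{thm}\label{main}
Let $\tau>2$, and let $h:(0,\infty)\to[1,\infty)$ be non-decreasing with $h(t)/\ln t\to\infty$ as $t\to\infty$. There is a Borel probability measure $\mu$ with compact support in $W(\tau)$ such that
\begin{align}
|\widehat\mu(\xi)|&\le|\xi|_p^{-1/\tau}h(|\xi|_p)&&\forall\,\xi\in\QQ_p\setminus\{0\},\label{hdecay}\\
\mu(B(x,\rho))&\le\rho^{2/\tau}h(1/\rho)&&\forall\,x\in\QQ_p,\ \rho>0.\label{hball}
\end{align}
\end{thm}

\begin{proof}[Proof that Theorem \ref{main} implies Theorems \ref{salem} and \ref{regular}]
Taking $h=L^2$ gives \eqref{decay} and \eqref{frostman}. Hence $2/\tau\le\dim_FW(\tau)\le\dim_HW(\tau)\le2/\tau$. Theorem \ref{MM} applies with any $\alpha=\beta<2/\tau$, and $\alpha/(4-3\alpha)\to1/(2\tau-3)$ as $\alpha\to2/\tau$. This gives \eqref{restriction}.
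\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{construction}

Let $N>1$ be a power of $p$, and let $Q_N$ be the set of primes in $(2N,4N)$. These primes are units of $\ZZ_p$, and $|Q_N|\gtrsim N/\ln N$ by Chebyshev's estimate. A \emph{random fraction of size $N$} is
\[
Y=r/q\in\ZZ_p,\qquad r=u+v,
\]
where $q,u,v$ are independent, $q$ is uniform on $Q_N$, and $u,v$ are uniform on $\{1,\dots,N\}$. Put
\[
\phi_q(\xi)=\EE\big(\chi(\xi Y)\mid q\big)=\Big(\frac1N\sum_{u=1}^N\chi(\xi u/q)\Big)^2.
\]
We need two facts about $Y$, proved in Sections \ref{pf-fourier} and \ref{pf-count}.

\begin{lem}\label{fourier}
If $1<|\xi|_p\le N$, then $\phi_q(\xi)=0$ for all $q\in Q_N$. If $|\xi|_p>N$, then
\[
|\EE\,\chi(\xi Y)|\le\frac1{|Q_N|}\sum_{q\in Q_N}|\phi_q(\xi)|\lesssim\frac{\ln|\xi|_p}{N}.
\]
\end{lem}

\begin{lem}\label{count}
Let $y\in\ZZ_p$ and let $P$ be a power of $p$. The probability that $Y\equiv y\pmod P$ equals $1/P$ if $P\le N$, and is always $\lesssim(P^{-1}+N^{-2})\ln N$.
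\end{lem}

\paragraph{The measure.}
Let $C_0$ be a large constant depending only on $p$, and set $T_0=1$. Given $T_{k-1}$, choose a power $N_k>T_{k-1}$ of $p$ so large that
\begin{equation}\label{large}
h(t)\ge C_0T_{k-1}^2\ln t\qquad\forall\,t\ge N_k.
\end{equation}
Let $T_k$ be the least power of $p$ with $T_k\ge(6T_{k-1}N_k)^\tau$. By minimality,
\begin{equation}\label{size}
N_k^{-1}\lesssim T_{k-1}T_k^{-1/\tau}.
\end{equation}
Take independent random fractions $Y_k=r_k/q_k$ of size $N_k$, and let $D_k$ be the residue of $Y_k$ modulo $T_k/T_{k-1}$. Define $\mu$ to be the law of
\[
X=\sum_{k=1}^\infty T_{k-1}D_k\in\ZZ_p.
\]
In words, the $k$th block of digits of $X$ is an initial block of digits of $Y_k$. The partial sum $A_k=\sum_{j\le k}T_{j-1}D_j$ is the residue of $X$ modulo $T_k$, with $A_0=0$. Everything will follow from the relation
\begin{equation}\label{key}
X\equiv A_{k-1}+T_{k-1}Y_k\pmod{T_k},\qquad\text{where $A_{k-1}$ and $Y_k$ are independent.}
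\end{equation}

\paragraph{Support.}
Each $D_k$ has finitely many possible values, so the possible values of $X$ form a compact set, a continuous image of a product of finite sets. For every outcome, \eqref{key} says that $Xq_k$ is congruent modulo $T_k$ to the integer $r_k'=A_{k-1}q_k+T_{k-1}r_k$. Both $q_k$ and $r_k'$ lie in $[0,6T_{k-1}N_k]$, so
\[
|Xq_k-r_k'|_p\le T_k^{-1}\le\max(|q_k|,|r_k'|)^{-\tau}.
\]
Since $q_k\to\infty$, every possible value of $X$ lies in $W(\tau)$.

\paragraph{Fourier decay.}
The bound \eqref{hdecay} is trivial for $|\xi|_p\le1$, so let $T_{k-1}<|\xi|_p\le T_k$. By \eqref{local} and \eqref{key},
\[
|\widehat\mu(\xi)|=|\EE\,\chi(\xi A_{k-1})|\,|\EE\,\chi(T_{k-1}\xi Y_k)|\le|\EE\,\chi(T_{k-1}\xi Y_k)|.
\]
Here $1<|T_{k-1}\xi|_p\le|\xi|_p$. By Lemma \ref{fourier} and \eqref{size}, either $\widehat\mu(\xi)=0$, or $|\xi|_p>N_k$ and
\[
|\widehat\mu(\xi)|\lesssim N_k^{-1}\ln|\xi|_p\lesssim T_{k-1}|\xi|_p^{-1/\tau}\ln|\xi|_p.
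\]
If $C_0$ is large enough, \eqref{large} turns this into \eqref{hdecay}.

\paragraph{Upper regularity.}
We may assume $x\in\ZZ_p$. The bound \eqref{hball} is trivial for $\rho\ge1=1/T_0$. Suppose it holds for $\rho\ge1/T_{k-1}$, and let $1/T_k\le\rho<1/T_{k-1}$. Let $P$ be the least power of $p$ with $P\ge1/\rho$, so that $B(x,\rho)=x+P\ZZ_p$ and $T_{k-1}<P\le T_k$. Let $a$ be the residue of $x$ modulo $T_{k-1}$, and put $y=(x-a)/T_{k-1}$. By \eqref{key}, $X\in B(x,\rho)$ exactly when $A_{k-1}=a$ and $Y_k\equiv y\pmod{P/T_{k-1}}$. Hence
\[
\mu(B(x,\rho))=\mu(B(x,1/T_{k-1}))\cdot\Pr\big(Y_k\equiv y\ (\mathrm{mod}\ P/T_{k-1})\big).
\]
If $P/T_{k-1}\le N_k$, then by Lemma \ref{count} the second factor is $T_{k-1}/P\le T_{k-1}\rho\le(T_{k-1}\rho)^{2/\tau}$. The inductive hypothesis gives $\mu(B(x,\rho))\le\rho^{2/\tau}h(T_{k-1})\le\rho^{2/\tau}h(1/\rho)$.

Otherwise $1/\rho>N_k$. We bound the first factor by $1$ and use Lemma \ref{count} and \eqref{size}:
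\[
\mu(B(x,\rho))\lesssim(T_{k-1}\rho+N_k^{-2})\ln N_k\lesssim T_{k-1}^2\rho^{2/\tau}\ln(1/\rho).
\]
If $C_0$ is large enough, \eqref{large} turns this into \eqref{hball}. \qed

\subsection{Proof of Lemma \ref{fourier}}\label{pf-fourier}

\begin{proof}
Put $P=|\xi|_p>1$, so that $P\xi$ is a unit of $\ZZ_p$. For each $q\in Q_N$, choose an integer $b_q$ with
\[
qb_q\equiv P\xi\pmod P,\qquad 0<|b_q|\le P/2.
\]
Then $\chi(\xi/q)=e^{2\pi ib_q/P}$, and summing a geometric series gives
\[
|\phi_q(\xi)|=\Big(\frac{\sin(\pi Nb_q/P)}{N\sin(\pi b_q/P)}\Big)^2.
\]
If $P\le N$, then $P$ divides $N$ and this vanishes.

Now let $P>N$, so that $P\ge2N$, and put $t_q=qb_q$. Since $|\sin\pi z|\ge2|z|$ for $|z|\le1/2$, and $q<4N$,
\[
|\phi_q(\xi)|\le\min\{1,4P^2/t_q^2\}.
\]
The integers $t_q$ all lie in one residue class modulo $P$, and $0<|t_q|<P^2$. An integer $t$ with $0<|t|<P^2$ has at most $2\ln P/\ln N$ prime divisors larger than $N$, so it equals $t_q$ for at most that many $q$. Therefore
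\[
\sum_{q\in Q_N}|\phi_q(\xi)|\le\frac{2\ln P}{\ln N}\sum_{\substack{0\ne t\in\ZZ\\ t\equiv P\xi\ (\mathrm{mod}\ P)}}\min\Big\{1,\frac{4P^2}{t^2}\Big\}\lesssim\frac{\ln P}{\ln N}.
\]
Divide by $|Q_N|\gtrsim N/\ln N$.
\end{proof}

\subsection{Proof of Lemma \ref{count}}\label{pf-count}

\begin{proof}
Given $q$ and $v$, the event is $u\equiv qy-v\pmod P$. If $P\le N$, it has probability $1/P$.

For the second claim, $0<r<q$ and $q$ is prime, so $r/q$ is a reduced fraction in $(0,1)$. Each value of $Y$ therefore has probability at most $1/(N|Q_N|)\lesssim N^{-2}\ln N$. If two distinct values $r/q$ and $r'/q'$ are congruent modulo $P$, then $P$ divides $rq'-r'q\ne0$, so as real numbers they differ by at least $P/(16N^2)$. Thus at most $1+16N^2/P$ values are congruent to $y$.
\end{proof}

\section{Proof of Theorem \ref{matrix}}\label{matrices}

\subsection{Reduction}

Theorem \ref{matrix} is the case $h=L^{n+1}$ of the next result.

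\begin{thm}\label{mainmn}
Let $\tau>(m+n)/m$, and let $h:(0,\infty)\to[1,\infty)$ satisfy $h(t)/\ln^nt\to\infty$ as $t\to\infty$. There is a Borel probability measure $\mu$ with compact support in $W(m,n,\tau)$ such that $|\widehat\mu(\xi)|\le|\xi|_p^{-n/\tau}h(|\xi|_p)$ for all $\xi\in\QQ_p^{mn}\setminus\{0\}$.
\end{thm}

\subsection{Proof of Theorem \ref{mainmn}}

We replace the fraction $r/q$ by a random solution of $Yq=r$. Let $q\in Q_N^n$ and $r\in\ZZ^m$ have independent coordinates, distributed like the $q$ and $r$ of Section \ref{construction}. The solutions of $Yq=r$ in $\ZZ_p^{mn}$ form a coset of the compact group $H_q=\{z\in\ZZ_p^{mn}:zq=0\}$. Given $q$ and $r$, choose $Y$ from this coset according to Haar measure. We call $Y$ a \emph{random solution of size $N$}.

\begin{lem}\label{fouriermn}
If $1<|\xi|_p\le N$, then $\EE\,\chi(\xi\cdot Y)=0$. If $|\xi|_p>N$, then $|\EE\,\chi(\xi\cdot Y)|\lesssim_nN^{-n}\ln^n|\xi|_p$.
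\end{lem}

The proof is in Section \ref{pf-mn}. Let $C_0$ be large in terms of $p$ and $n$, and set $T_0=1$. Choose a power $N_k>T_{k-1}$ of $p$ with $h(t)\ge C_0T_{k-1}^n\ln^nt$ for all $t\ge N_k$, and let $T_k$ be the least power of $p$ with $T_k\ge(6nT_{k-1}N_k)^\tau$. Take independent random solutions $Y_k$ of size $N_k$, with $Y_kq^{(k)}=r^{(k)}$. Define $D_k$, $A_k$, $X$ and $\mu$ as in Section \ref{construction}. Then \eqref{key} holds, and the possible values of $X$ again form a compact set.

By \eqref{key}, $Xq^{(k)}\equiv A_{k-1}q^{(k)}+T_{k-1}r^{(k)}\pmod{T_k}$. The entries of the right side and of $q^{(k)}$ are non-negative integers at most $6nT_{k-1}N_k\le T_k^{1/\tau}$. Since $|q^{(k)}|\to\infty$, every possible value of $X$ lies in $W(m,n,\tau)$.

The decay bound is trivial for $|\xi|_p\le1$. For $T_{k-1}<|\xi|_p\le T_k$, \eqref{local} and \eqref{key} give $|\widehat\mu(\xi)|\le|\EE\,\chi(T_{k-1}\xi\cdot Y_k)|$. By Lemma \ref{fouriermn} and the minimality of $T_k$, either this vanishes, or $|\xi|_p>N_k$ and
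\[
|\widehat\mu(\xi)|\lesssim_nN_k^{-n}\ln^n|\xi|_p\lesssim_nT_{k-1}^n|\xi|_p^{-n/\tau}\ln^n|\xi|_p.
\]
The choice of $N_k$ finishes the proof. \qed

\subsection{Proof of Lemma \ref{fouriermn}}\label{pf-mn}

\begin{proof}
Permuting rows and columns, assume $|\xi_{11}|_p=|\xi|_p=P$. One solution of $Yq=r$ has first column $r/q_1$ and all other columns zero. Hence
\[
\EE\big(\chi(\xi\cdot Y)\mid q\big)=\prod_{i=1}^m\phi_{q_1}(\xi_{i1})\cdot\int_{H_q}\chi(\xi\cdot z)\,dz,
\]
where $dz$ is normalized Haar measure. This has modulus at most $|\phi_{q_1}(\xi_{11})|$, which is zero for $1<P\le N$ by Lemma \ref{fourier}.

Let $P>N$. The integral vanishes unless $\chi(\xi\cdot z)=1$ for all $z\in H_q$. For $2\le j\le n$, test this on the matrix whose only non-zero entries are $z_{11}=q_j$ and $z_{1j}=-q_1$. We get $\xi_{11}q_j-\xi_{1j}q_1\in\ZZ_p$, that is,
\[
q_j\equiv q_1\xi_{1j}/\xi_{11}\pmod P.
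\]
Since $P\ge2N$ and $q_j\in(2N,4N)$, each $q_1$ belongs to at most one $q$ with a non-zero integral. By Lemma \ref{fourier},
\[
|\EE\,\chi(\xi\cdot Y)|\le\frac1{|Q_N|^n}\sum_{q_1\in Q_N}|\phi_{q_1}(\xi_{11})|\lesssim_n\Big(\frac{\ln N}{N}\Big)^{n-1}\frac{\ln P}{N}\le\frac{\ln^nP}{N^n}.\qedhere
\]
\end{proof}

\end{document}
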